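\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{dfn}[lem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\charr}{char}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\oFr}{\overline{\mathrm{Fr}}{}}
\newcommand{\oL}{\overline{\Lambda}F}
\newcommand{\tL}{\widetilde{\Lambda}F}
\newcommand{\oM}{\overline{M}{}}
\newcommand{\OI}{\mathsf{OI}}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\SH}{\mathbf{SH}}
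\newcommand{\DM}{\mathbf{DM}}
\newcommand{\DA}{\mathbf{D}_{\mathbb A^1}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bb}{\mathbb}
\newcommand{\cc}{\mathcal}
\newcommand{\w}{\wedge}
\newcommand{\eff}{\mathsf{eff}}
\newcommand{\nis}{\mathsf{nis}}
\newcommand{\pt}{\mathsf{pt}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Reconstructing integral stable motivic homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garkusha has recovered rational stable motivic homotopy theory from an additive category of permutation-free framed correspondences. We prove an integral reconstruction theorem. Identifying Voevodsky's framed correspondences only along order-preserving insertions of trivial coordinates gives an ordinary category whose motivic spectra form $\SH(S)$, for every Noetherian scheme $S$ of finite dimension. Its linearization is an additive category whose motives form the stable $\bb A^1$-derived category. Over a perfect field cancellation holds, and morphisms are computed by Suslin complexes. We also show that the order cannot be discarded: over any field, permutation-free reconstruction holds with coefficients in a ring $\Lambda$ if and only if $\Lambda$ is a $\bb Q$-algebra. The obstruction is a Dyer--Lashof operation, and it concerns all symmetric monoidal additive categories of correspondences.
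\end{abstract}

\maketitle

\section{Introduction}

Voevodsky's triangulated category of motives is built from an additive category of finite correspondences, and its morphisms are computed by Suslin complexes. Framed correspondences~\cite{Voe} were designed to give a similar description of stable motivic homotopy theory, and the framed motives of Garkusha and Panin~\cite{GP} provide the required Suslin complexes. However, the sets $\Fr(X,Y)$ of stable framed correspondences are not the morphisms of a category, because composition is not compatible with stabilization.

This difficulty has been overcome integrally by using higher structures. Elmanto, Hoyois, Khan, Sosnilo and Yakerson~\cite{EHKSY} construct an $\infty$-category of tangentially framed correspondences, which recovers $\SH(S)$ over any base by a theorem of Hoyois~\cite{Ho21}. Garkusha~\cite{G23} constructs a category enriched in symmetric spectra. With rational coefficients ordinary additive categories suffice. This was shown in~\cite{G19} by means of Milnor--Witt correspondences, and then over every field in~\cite[Theorems~5.5 and~5.6]{G26}. The latter theorems use the category $\widetilde{\bb Z}F(k)$ of \emph{permutation-free} linear framed correspondences, in which trivial coordinates may be deleted and the remaining coordinates may be permuted.

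The purpose of this paper is to remove the rational coefficients. In Section~\ref{ordered} we allow trivial coordinates to be deleted from any position, but we remember the order of the others. This is enough to make composition well defined. We obtain an ordinary category $\oFr(S)$ of \emph{ordered framed correspondences} and, for each commutative ring $\Lambda$, an additive category $\oL(S)$. Passing to these quotients does not change framed motives (Theorem~\ref{comparison}). The reason is a theorem of Isbell and Mitchell~\cite{IM}: colimits of Abelian groups over order-preserving injections are exact, although they are not filtered.

Our main result, Theorem~\ref{reconstr}, gives equivalences
$$\SH(\oFr(S))\simeq\SH(S),\qquad \DM(\oL(S))\simeq\DA(S,\Lambda)$$
for every Noetherian scheme $S$ of finite dimension and every $\Lambda$. Thus framed transfers can be encoded by a $1$-category, with no prime inverted. Over a perfect field $k$ the effective categories embed into the stable ones, and
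$$\Hom_{\DA(k,\Lambda)}(X,Y[i])\cong H^i_{\nis}(X,C_*\oL(-,Y)).$$
Theorem~\ref{thom} is the corresponding result for motivic Thom ring spectra such as $MGL$. For $\Lambda=\bb Q$ we recover the equivalences of~\cite{G26}. As a formal consequence, the motivic Atiyah--Hirzebruch spectral sequence of~\cite[Theorem~3.5]{G26} extends to all bounded below motivic spectra over all fields (Corollary~\ref{mathss}).

One would prefer to keep the permutation-free category, which is symmetric monoidal, while the ordered one is not. Section~\ref{obstruction} shows that this is impossible. For every field $k$ the canonical functor
$$\DA(k,\Lambda)\longrightarrow\DM(\tL(k))$$
is an equivalence if and only if $\Lambda$ is a $\bb Q$-algebra (Corollary~\ref{sharp}). In particular, permutation-free reconstruction fails at every prime, including the characteristic. More generally, unless $\Lambda$ is a $\bb Q$-algebra, no symmetric monoidal additive category of correspondences can both recover $\DA(k,\Lambda)$ and compute its morphisms by Suslin complexes (Theorem~\ref{nogo}). To prove this we find a nonzero Dyer--Lashof operation on the homology of the motivic sphere which vanishes on all simplicial commutative rings.

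The computation of framed motives in~\cite{GP,EHKSY,Ho21} is an input to this paper and is not reproved. The passage from it to an equivalence of categories follows the method of~\cite{RO} and~\cite[Section~3.5]{EHKSY}. The action of injections on framed correspondences is taken from~\cite{G26}, which builds on Schwede's work~\cite{Sch}.

\subsubsection*{Notation.}
The following symbols are fixed.
\vspace{0.08in}

\begin{tabular}{l|l}
$S$, $k$ & a Noetherian scheme of finite Krull dimension, and a field\\
$\Sm_S$, $\pt$ & smooth separated $S$-schemes of finite type, and the final one\\
$\Lambda$, $H\Lambda$ & a commutative ring and its topological Eilenberg--Mac Lane spectrum\\
$\bb S$, $S_T$ & the topological and the motivic sphere spectrum\\
$\DA(S,\Lambda)$ & the stable $\bb A^1$-derived category, that is, $H\Lambda$-modules in $\SH(S)$\\
$I$ & the sets $\mathbf n=\{1,\dots,n\}$, $n\geq0$, with all injections\\
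$\bb N\subset\OI\subset I$ & the subcategories of inclusions and of order-preserving injections
\end{tabular}
\vspace{0.08in}

We write $\bb P^{\w1}=(\bb P^1,\infty)$, $T=\bb A^1/\bb G_m$, and $\sigma:\bb P^{\w1}\to T$ for the canonical map. The cone of the unit section $\pt_+\to\bb G_{m+}$ is denoted by $\bb G$, and $C_*F=|F(-\times\Delta^\bullet)|$ is the Suslin construction. The categories $\SH$, $\DM$ and $\DA$ are regarded as stable $\infty$-categories.

\section{Ordered framed correspondences}\label{ordered}

In this section we construct the categories of ordered framed correspondences and compare their Suslin complexes with framed motives.

Let $E$ be a symmetric Thom ring $T$-spectrum with contractible alternating group action in the sense of~\cite{GN}. So each $E_n$ is a directed colimit of sheaves $V/(V-W)$, with $W$ a smooth closed subscheme of $V\in\Sm_S$, and even permutations of $E_n$ are $\bb A^1$-homotopic to the identity. The main example is $E=S_T$, in which case $E$ is omitted from the notation. Put
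$$\Fr^E_n(X,Y)=\Hom(X_+\w\bb P^{\w n},Y_+\w E_n),$$
the set of maps of pointed Nisnevich sheaves. Suppose $E_n=V/(V-W)$. By Voevodsky's Lemma (see~\cite[Section~3]{GP} and~\cite[Appendix~A]{EHKSY}), an element of this set consists of a closed subset $Z\subset\bb A^n_X$ finite over $X$, called the support, and germs of maps $\varphi:U\to V$, $g:U\to Y$ on an \'etale neighbourhood $U$ of $Z$, with $\varphi^{-1}(W)=Z$. The general case is a directed colimit of such sets.

Let $\Lambda F_n^E(X,Y)$ be the $\Lambda$-module generated by $\Fr_n^E(X,Y)$, subject to additivity for disjoint unions of supports. For a finite pointed set $K$ write $Y\otimes K=\bigsqcup_{K\setminus*}Y$. Then $K\mapsto\Fr^E_n(X,Y\otimes K)$ is a $\Gamma$-space, and we write $\Fr^E_n(X,Y\otimes\bb S)$ for its spectrum.

Both $\Fr^E_n(X,Y)$ and $\Lambda F^E_n(X,Y)$ are functors of $\mathbf n\in I$; see~\cite[Section~4.1]{G26}. Permutations act by conjugation, and an injection inserts a copy of $\sigma$ in each position outside its image. For $E=S_T$ this adds a \emph{trivial coordinate} $t_i$, with framing function $t_i$. The composition maps
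\begin{equation}\label{comp}
\Fr^E_m(X,Y)\times\Fr^E_n(Y,Y')\longrightarrow\Fr^E_{m+n}(X,Y')
\end{equation}
are associative, additive in each variable and natural in $(\mathbf m,\mathbf n)\in I\times I$. The colimits over $\bb N$ are the stable correspondences $\Fr^E$ and $\Lambda F^E$. The colimit of $\Lambda F^E_n$ over $I$ is the permutation-free module $\tL^E$ by~\cite[Lemma~4.8]{G26}.

\begin{dfn}
The \emph{ordered $E$-framed correspondences} and the \emph{linear ordered $E$-framed correspondences} from $X$ to $Y$ are the elements of
$$\oFr^E(X,Y)=\colim_{\mathbf n\in\OI}\Fr_n^E(X,Y),\qquad
\oL^E(X,Y)=\colim_{\mathbf n\in\OI}\Lambda F_n^E(X,Y).$$
These are ordinary colimits of sets and of modules. Concatenation is an associative functor $\OI\times\OI\to\OI$, so~\eqref{comp} defines a category $\oFr^E(S)$ and an additive category $\oL^E(S)$, both with the objects of $\Sm_S$. There are functors
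$$\Sm_S\to\oFr^E(S)\to\oL^E(S)\to\tL^E(S).$$
The cartesian monoidal category $\Sm_S$ acts on each of these by $(U,c)\mapsto U\times c$. The \emph{ordered $E$-framed motive} of $Y$ is the presheaf of spectra
$$\oM_E(Y)=C_*\oFr^E(-,Y\otimes\bb S)$$
on $\oFr^E(S)$. The usual $E$-framed motive is $M_E(Y)=C_*\Fr^E(-,Y\otimes\bb S)$. For $E=S_T$ we write $\oM_{fr}$ and $M_{fr}$.
\end{dfn}

The following fact is due to Isbell and Mitchell~\cite{IM}. We include a proof, since everything else rests on it.

\begin{lem}\label{exact}
The functor $\colim_{\OI}$ is exact on diagrams of Abelian groups.
\end{lem}

\begin{proof}
Let $A_m$ be the free Abelian group on the tuples $x_1<\dots<x_m$ of rational numbers, so that $A_0=\bb Z$. Let $d_i:A_m\to A_{m-1}$ delete $x_i$. We claim that if $y_1,\dots,y_m\in A_{m-1}$ satisfy $d_jy_i=d_{i-1}y_j$ for $j<i$, then there is $z\in A_m$ with $d_iz=y_i$ for all $i$.

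We may subtract families of the form $(d_iz)_i$. So it suffices, assuming $y_1=\dots=y_{i-1}=0$, to find $z$ with $d_iz=y_i$ and $d_jz=0$ for $j<i$. The relations give $d_jy_i=0$ for $j<i$. If $i<m$, let $z$ be obtained from $y_i$ by inserting $x_i-\varepsilon$ in front of $x_i$ in every tuple, for one sufficiently small $\varepsilon>0$. If $i=m$, append one sufficiently large number to every tuple. Then $d_iz=y_i$. For $j<i$, the element $d_jz$ is obtained from $d_jy_i=0$ by the same insertion, so it is zero. This proves the claim.

By induction there are $e_m\in A_m$ with $e_0=1$ and $d_ie_m=e_{m-1}$ for all $i$. Only finitely many rationals occur in $e_m$. Numbering them in increasing order, we get $e\in\bb Z[\OI(\mathbf m,\mathbf n)]$ whose coefficients add up to $1$, such that $e\alpha=e\beta$ for any parallel arrows $\alpha,\beta$ with target $\mathbf m$.

Colimits are right exact, so we need only consider a subdiagram $V'\subset V$. Any element of $\colim V'$ is represented by some $v\in V'(\mathbf m)$. Suppose it vanishes in $\colim V$. After enlarging $m$ we can write $v=\sum_j(\alpha_j-\beta_j)v_j$ with $v_j\in V(\mathbf m_j)$ and $\alpha_j,\beta_j\in\OI(\mathbf m_j,\mathbf m)$. Then $ev=0$. But $ev$ and $v$ have the same class in $\colim V'$.
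\end{proof}

We also need a form of the linearization theorem; compare~\cite[Appendix~B]{GNP} and~\cite[Theorem~2.3]{G26}.

\begin{lem}\label{linear}
$(1)$ The natural map $H\Lambda\w\Fr_n^E(X,Y\otimes\bb S)\to H(\Lambda F^E_n(X,Y))$ is an equivalence.

$(2)$ For $i\geq1$ the fibre of $\Sigma^\infty\Fr^E_n(X,Y\otimes S^i)\to\Fr_n^E(X,Y\otimes(S^i\w\bb S))$ has no homotopy below degree $2i$.

$(3)$ The functor $Y\mapsto\Fr_n^E(-,Y\otimes\bb S)$ takes Nisnevich squares to Nisnevich locally cocartesian squares.
\end{lem}

\begin{proof}
The assertions pass to directed colimits, so let $E_n=V/(V-W)$. An element of $\Fr^E_n(X,Y\otimes K)$ is a correspondence together with a labelling of the components of its support by $K\setminus*$. Filter by the number $r$ of components. The $r$th quotient is a wedge of copies of $K^{\w r}$. The first stage is $F\w K$, where $F$ is the pointed set of correspondences with connected or empty support. For $K=S^i$ the quotient by the first stage is therefore $(2i-1)$-connected. Hence $\Sigma^\infty F\simeq\Fr^E_n(X,Y\otimes\bb S)$, and (1) and (2) follow.

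For (3), following~\cite[Theorem~4.4]{Voe}, let $X$ be local henselian. A connected support $Z$ is then local henselian, and so is the henselization $U_Z$ of $\bb A^n_X$ along $Z$. We have $F=\bigvee_{(Z,\varphi)}Y(U_Z)_+$, with an indexing set independent of $Y$. On $U_Z$-points a Nisnevich square gives a pushout of sets along an injection.
\end{proof}

\begin{thm}\label{comparison}
For all $X,Y\in\Sm_S$ the natural map
$$C_*\Lambda F^E(X,Y)\longrightarrow C_*\oL^E(X,Y)$$
is a quasi-isomorphism. For every finite pointed simplicial set $K$ the map
$$C_*\Fr^E(X,Y\otimes K)\longrightarrow C_*\oFr^E(X,Y\otimes K)$$
is an isomorphism on integral homology. In particular, $M_E(Y)\to\oM_E(Y)$ is a sectionwise stable equivalence.
\end{thm}

\begin{proof}
Let $D(\mathbf n)$ be either the complex $C_*\Lambda F_n^E(X,Y)$ or the reduced chain complex of $C_*\Fr^E_n(X,Y\otimes K)$. We must show that $\colim_{\bb N}D\to\colim_{\OI}D$ is a quasi-isomorphism. Both colimits are exact, the second by Lemma~\ref{exact}. So it suffices to show that $\colim_{\bb N}H_qD\to\colim_{\OI}H_qD$ is bijective.

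An even permutation acts on $\Fr_n^E$ through its actions on $E_n$ and on the ambient space $\bb A^n_X$. The first action is $\bb A^1$-homotopic to the identity by hypothesis. So is the second, since the permutation matrix is a product of elementary matrices, and linear automorphisms act on supports and their neighbourhoods. These homotopies are natural in $X$ and $Y_+$ and respect additivity. Hence even permutations act trivially on $H_qD(\mathbf n)$.

Two injections $\mathbf m\to\mathbf n$ differ by an even permutation after composition with $\mathbf n\subset\mathbf{n+2}$. Thus all the relations defining $\colim_{\OI}H_qD$ already hold in $\colim_{\bb N}H_qD$.
\end{proof}

\section{The reconstruction theorem}\label{reconstruction}

We now pass from Suslin complexes to categories of motives. We treat the sphere spectrum first and general Thom ring spectra afterwards.

\begin{dfn}
By a \emph{category of correspondences} we mean a category $\cc C$ with a functor $\Sm_S\to\cc C$ which is the identity on objects, and with an action of $\Sm_S$ extending the product of schemes (compare~\cite{G19,DS}). Let $\bP(\cc C)$ be the $\infty$-category of presheaves of spectra on $\cc C$ whose restriction to $\Sm_S$ is $\bb A^1$-invariant and takes finite disjoint unions to products. Let $\SH^{S^1}(\cc C)\subset\bP(\cc C)$ consist of the presheaves which take Nisnevich squares to cartesian squares. Put
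$$(\Omega_{\bb G}F)(X)=\mathrm{fib}\bigl(F(X\times\bb G_m)\xrightarrow{1^*}F(X)\bigr).$$
An object of $\SH(\cc C)$ is a sequence $F_0,F_1,\ldots$ in $\SH^{S^1}(\cc C)$ with equivalences $F_j\simeq\Omega_{\bb G}F_{j+1}$. Thus $\SH(\Sm_S)=\SH(S)$.

A category of correspondences $\cc A$ is \emph{$\Lambda$-linear} if it and the action are $\Lambda$-linear, and finite disjoint unions are direct sums. In this case the same recipe, applied to the derived category of $\Lambda$-linear presheaves on $\cc A$, defines categories $\bP(\cc A)\supset\DM^{\eff}(\cc A)$ and $\DM(\cc A)$.
\end{dfn}

The conditions in this definition involve only finite limits of spectra. So limits and colimits in all these categories are computed sectionwise, and the restriction functors between them are conservative and preserve limits and colimits. We will use the following standard criterion repeatedly.

\begin{lem}\label{criterion}
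Let $r:\cc P'\to\cc P$ be a conservative functor between presentable stable $\infty$-categories which preserves limits and colimits, and let $\ell$ be its left adjoint. If the unit $\mathrm{id}\to r\ell$ is an equivalence on a set of generators, then $r$ is an equivalence.
\end{lem}

\begin{proof}
The unit is an equivalence everywhere, as $r\ell$ preserves colimits. By a triangle identity $r$ takes the counit to an equivalence, and $r$ is conservative.
\end{proof}

\begin{prop}\label{generators}
The functor $F\mapsto F(Y)$ is corepresented by $\oM_E(Y)$ on $\bP(\oFr^E)$, and by $C_*\cc A(-,Y)$ on $\bP(\cc A)$ for any $\Lambda$-linear $\cc A$. Restriction induces equivalences
$$\DM^{\eff}(\oL^E)\simeq\Mod_{H\Lambda}\SH^{S^1}(\oFr^E),\qquad\DM(\oL^E)\simeq\Mod_{H\Lambda}\SH(\oFr^E).$$
\end{prop}

\begin{proof}
For any presheaf $G$, the presheaf $C_*G$ is $\bb A^1$-invariant, and $G\to C_*G$ induces an equivalence on maps into $\bb A^1$-invariant presheaves. This proves the assertion about $\cc A$.

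The presheaf $\oM_E(Y)$ takes disjoint unions to products, because $M_E(Y)$ does and Theorem~\ref{comparison} applies. So it lies in $\bP(\oFr^E)$. Let $F\in\bP(\oFr^E)$. By the Yoneda lemma, the map
$$\Sigma^\infty\oFr^E(-,Y)\w K\longrightarrow\Sigma^\infty\oFr^E(-,Y\otimes K)$$
induces on maps into $F$ the equivalence $F(Y\otimes K)\to\prod_{K\setminus*}F(Y)$ when $K$ is a finite pointed set. Hence it induces an equivalence for $K=S^i$ as well. Desuspend $i$ times, pass to the colimit over $i$ and apply $C_*$. We find that the mapping spectrum from $\oM_E(Y)$ to $F$ is $F(Y)$.

The unit for the restriction functor $\bP(\oL^E)\to\Mod_{H\Lambda}\bP(\oFr^E)$ is given on generators by
$$H\Lambda\w\oM_E(Y)\longrightarrow C_*\oL^E(-,Y).$$
This is an equivalence by Theorem~\ref{comparison} and Lemma~\ref{linear}(1). So restriction is an equivalence by Lemma~\ref{criterion}. It preserves underlying presheaves on $\Sm_S$ and commutes with $\Omega_{\bb G}$, which gives the last assertion.
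\end{proof}

Let $M^{\bb G}_{fr}(Y)=(M_{fr}(Y_+\w\bb G^{\w j}))_{j\geq0}$ be the bispectrum whose structure maps are induced by $c\mapsto c\times\bb G_m$. Define $\oM^{\bb G}_{fr}(Y)$ in the same way. We quote the following results.

\begin{thm}[\cite{GP,EHKSY,Ho21,G26b}]\label{input}
$(1)$ For every $S$ and $Y\in\Sm_S$, the natural map $\Sigma^\infty_{\bb G}\Sigma^\infty_{S^1}Y_+\to M_{fr}^{\bb G}(Y)$ is a stable motivic equivalence.

$(2)$ Over a perfect field, the levelwise Nisnevich localization of $M_{fr}^{\bb G}(Y)$ is levelwise $\bb A^1$-invariant and is an $\Omega_{\bb G}$-spectrum. Over an imperfect field this holds after inverting the characteristic.
\end{thm}

Over perfect fields this is~\cite[Theorem~11.1]{GP}, complemented by~\cite{DP} in characteristic $2$ and by~\cite[Appendix~B]{EHKSY} for finite fields. For (2) over imperfect fields see~\cite[Section~2]{G26b}. Statement (1) over a general base is a form of Hoyois's equivalence $\SH(S)\simeq\SH^{fr}(S)$~\cite[Theorem~18]{Ho21}. Indeed, the unit of that equivalence is the analogous map for tangentially framed correspondences~\cite[Section~3.5]{EHKSY}. The comparison map from $\Fr(-,Y)$ to tangentially framed correspondences is a motivic equivalence~\cite[Theorem~1.3.6]{EHKSY}, natural in $Y_+$ and compatible with products with smooth schemes. See also~\cite[Section~1]{DKO}.

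\begin{thm}[Reconstruction]\label{reconstr}
$(1)$ For every Noetherian scheme $S$ of finite dimension and every commutative ring $\Lambda$, forgetting transfers gives equivalences
$$\SH(\oFr(S))\xrightarrow{\ \sim\ }\SH(S),\qquad\DM(\oL(S))\xrightarrow{\ \sim\ }\DA(S,\Lambda).$$

$(2)$ Let $k$ be a perfect field. Then $\Sigma^\infty_{\bb G}$ identifies $\SH^{S^1}(\oFr(k))$ with $\SH^{\eff}(k)$, and $\DM^{\eff}(\oL(k))$ with the localizing subcategory of $\DA(k,\Lambda)$ generated by smooth schemes. For $X,Y\in\Sm_k$ and $i\in\bb Z$,
$$\Hom_{\DA(k,\Lambda)}(X,Y[i])\cong H^i_{\nis}(X,C_*\oL(-,Y)).$$
If $k$ is imperfect, the same holds after inverting the characteristic.
\end{thm}

\begin{proof}
(1) By Proposition~\ref{generators} it is enough to treat the first functor. Write $u$ for all the functors forgetting transfers. For $\cc C=\Sm_S$ and $\cc C=\oFr(S)$, let $L:\bP(\cc C)\to\SH^{S^1}(\cc C)$ be the localization.

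We first show that $uL\simeq Lu$. The kernel of $L$ on $\bP(\oFr)$ is the localizing subcategory generated by the total cofibres of the squares $\oM_{fr}(\cc Q)$, where $\cc Q$ is a Nisnevich square. By Theorem~\ref{comparison} we have $u\oM_{fr}(\cc Q)\simeq M_{fr}(\cc Q)$, and this square is motivically cocartesian by Lemma~\ref{linear}(3). As $u$ preserves colimits, it takes the kernel of $L$ into the kernel of $L$. It also preserves local objects, so $uL\simeq Lu$.

Call a sequence $F_j\in\bP(\cc C)$ with maps $F_j\to\Omega_{\bb G}F_{j+1}$ a prespectrum. Since $\Omega_{\bb G}$ preserves colimits and local objects, the reflection of a prespectrum in $\SH(\cc C)$ has the terms $\colim_r\Omega_{\bb G}^rLF_{j+r}$ (see~\cite[Section~4]{Hov}). Hence this reflection commutes with $u$.

By Proposition~\ref{generators}, the object $\oM_{fr}(Y_+\w\bb G^{\w j})$ corepresents $F\mapsto(\Omega^j_{\bb G}F)(Y)$. So $\oM_{fr}^{\bb G}(Y)$ is the free prespectrum on $\oM_{fr}(Y)$, and it corepresents $(F_j)\mapsto F_0(Y)$. Therefore the unit for $u:\SH(\oFr)\to\SH(S)$ at the suspension spectrum of $Y_+$ is the reflection of the composite
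$$\Sigma^\infty_{\bb G}\Sigma^\infty_{S^1}Y_+\longrightarrow M^{\bb G}_{fr}(Y)\longrightarrow u\oM^{\bb G}_{fr}(Y).$$
The first arrow is a stable motivic equivalence by Theorem~\ref{input}(1). The second is a sectionwise equivalence by Theorem~\ref{comparison}.

The shift $(F_j)\mapsto(F_{j+1})$ is an autoequivalence of both categories and commutes with $u$. So the unit is also an equivalence on all shifts of suspension spectra. These generate $\SH(S)$, and Lemma~\ref{criterion} applies.

(2) By Theorems~\ref{input}(2) and~\ref{comparison}, the prespectrum $L\oM_{fr}^{\bb G}(Y)$ is already an $\Omega_{\bb G}$-spectrum, and its terms are computed by Nisnevich localization. Thus $\mathrm{id}\to\Omega^\infty_{\bb G}\Sigma^\infty_{\bb G}$ is an equivalence on the generators $L\oM_{fr}(Y)$ of $\SH^{S^1}(\oFr(k))$. Both functors preserve colimits, so $\Sigma^\infty_{\bb G}$ is fully faithful. By (1) its image is the localizing subcategory generated by smooth schemes.

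All the functors involved commute with $H\Lambda\w-$ and with inverting a prime. Since $H\Lambda\w\oM_{fr}(Y)\simeq C_*\oL(-,Y)$, the other assertions follow.
\end{proof}

Let $\mathbf M(\cc E)\in\DM(\overline{\bb Z}F(k))$ be the object corresponding to $H\bb Z\w\cc E$, for $\cc E\in\SH(k)$. Write $\pi^s_j=\pi_j\bb S$.

\begin{cor}\label{mathss}
Let $k$ be any field, and let $\cc E\in\SH(k)$ be bounded below in the homotopy $t$-structure. For $U\in\Sm_k$ and $n\in\bb Z$ there is a strongly convergent spectral sequence
$$E^2_{i,j}=\Hom\bigl(\mathbf M(U_+\w\bb G^{\w n})[i],\mathbf M(\cc E)\otimes^{\mathbf L}\pi^s_j\bigr)\Longrightarrow\pi_{i+j+n,n}(\cc E)(U).$$
\end{cor}

\begin{proof}
As in~\cite[Section~3]{G26}, we use the Postnikov tower of $\bb S$. The tower $\cc E\w\tau_{\geq j}\bb S$ has layers $\cc E\w H\pi_j^s[j]$, and Theorem~\ref{reconstr}(1) identifies the $E^2$-term. If $\cc E$ is $c$-connective, then $\cc E\w\tau_{\geq j}\bb S$ has no homotopy sheaves below degree $c+j$, by Morel's connectivity theorem (\cite{Mor}; see~\cite[Theorem~2.3]{Ho15}). Its sections over $U$ in weight $n$ then have no homotopy below degree $c+j-\dim U$. This gives strong convergence.
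\end{proof}

We turn to general $E$. The spectral category $\cc O^E$ of~\cite[Section~5]{G23} has the symmetric spectra of morphisms $\cc O^E(X,Y)_n=\Fr_n^E(X,Y\otimes S^n)$. Define $\bP(\cc O^E)$, $\SH^{S^1}(\cc O^E)$ and $\SH(\cc O^E)$ as above, starting from right $\cc O^E$-modules. The homotopy categories of the last two are the categories $DE^{\eff}$ and $DE$ of~\cite[Section~5]{G26}.

\begin{thm}\label{thom}
For every $S$, $E$ and $\Lambda$ as above there are equivalences
$$\SH(\oFr^E)\simeq\SH(\cc O^E),\qquad\DM(\oL^E)\simeq\Mod_{H\Lambda}\SH(\cc O^E),$$
and likewise for $\SH^{S^1}$ and $\DM^{\eff}$.
\end{thm}

\begin{proof}
Let $\bb S^{[m]}$ be the free symmetric spectrum on $S^m$ in level $m$. This is a contravariant strong monoidal functor of $\mathbf m\in I$, and the maps $\bb S^{[m]}\to\bb S^{[0]}=\bb S$ are stable equivalences. Let $\cc B(X,Y)$ be the realization of the bar construction
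$$[r]\longmapsto\bigvee_{\mathbf m_0\to\dots\to\mathbf m_r}\Fr^E_{m_0}(X,Y)\w\bb S^{[m_r]},$$
where the chains are taken in $\OI$. Concatenation of chains and~\eqref{comp} make $\cc B$ a spectral category. There are spectral functors
$$\Sigma^\infty\oFr^E\xleftarrow{\ \alpha\ }\cc B\xrightarrow{\ \beta\ }\cc O^E$$
compatible with the action of $\Sm_S$. Here $\alpha$ is induced by $\bb S^{[m]}\to\bb S$, and $\beta$ by the assembly maps $\Fr^E_m(X,Y)\w S^m\to\cc O^E(X,Y)_m$.

The spectrum $\cc B(X,Y)$ is the homotopy colimit of $\Sigma^\infty\Fr^E_m(X,Y)$ over $\OI$. By Lemma~\ref{exact} the higher derived functors of $\colim_{\OI}$ vanish. So $\alpha$ is a homology isomorphism between connective spectra, hence a stable equivalence. Restriction along $\beta$ therefore gives a functor $\bP(\cc O^E)\to\bP(\oFr^E)$, which preserves underlying presheaves and commutes with $\Omega_{\bb G}$. By Lemma~\ref{criterion} and Proposition~\ref{generators}, it remains to show that $\oM_E(Y)\to C_*\cc O^E(-,Y)$ is an equivalence.

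On sections over $X$ this map is the colimit of the $i$-fold desuspensions of
$$\rho_i=\beta\alpha^{-1}:\Sigma^\infty C_*\oFr^E(X,Y\otimes S^i)\to C_*\cc O^E(X,Y\otimes S^i)\simeq\Sigma^iC_*\cc O^E(X,Y).$$
By Theorem~\ref{comparison} we may replace the source by $\Sigma^\infty C_*\Fr^E(X,Y\otimes S^i)$. Then $\rho_i$ factors through
$$\colim_n\Sigma^{-n}\Sigma^\infty C_*\Fr^E_n(X,Y\otimes(S^i\w S^n)),$$
which is the sequential spectrum underlying the symmetric spectrum $C_*\cc O^E(X,Y\otimes S^i)$. By Lemma~\ref{linear}(2), the fibre of the first factor has no homotopy below degree $2i$. The second factor is the comparison of naive and true homotopy groups. Even permutations act on the $n$th term by maps homotopic to the identity, since they do so on $S^n$ and, as in the proof of Theorem~\ref{comparison}, on $C_*\Fr^E_n$. So the symmetric spectrum is semistable~\cite[Example~3.2 and Section~4]{Sch}, and the second factor is an equivalence. Hence the fibre of $\Sigma^{-i}\rho_i$ has no homotopy below degree $i$, and these fibres have zero colimit.
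\end{proof}

\begin{rem}\label{recover}
(1) Suppose that $k$ is perfect and that $E$ is commutative with bounding constant at most $1$, for instance $E=MGL$. By~\cite[Corollaries~6.9 and~6.13]{G23}, the homotopy categories of $\SH(\cc O^E)$ and $\SH^{S^1}(\cc O^E)$ are those of $E$-modules and of effective $E$-modules. So these are recovered integrally from the ordinary category $\oFr^E(k)$.

(2) Over a field, $C_*\overline{\bb Q}F^E(-,Y)\to C_*\widetilde{\bb Q}F^E(-,Y)$ is a sectionwise quasi-isomorphism, by Theorem~\ref{comparison} and~\cite[Theorem~4.16]{G26}. By Lemma~\ref{criterion} the ordered and the permutation-free categories then have the same motives with coefficients in any $\bb Q$-algebra. In this way the equivalences of~\cite[Theorems~5.5 and~5.6]{G26} are the rationalizations of ours.
\end{rem}

\section{Obstructions to permutation-free reconstruction}\label{obstruction}

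In a symmetric monoidal additive category of correspondences, the Suslin complex of the point is a simplicial commutative ring. We show in this section that the linearized motivic sphere is not of this form at any prime.

Fix a prime $p$ and write $H_*$ for homology with coefficients in $\bb F_p$. Let $Q$ be the Dyer--Lashof operation which raises degrees by $2(p-1)^2$. So $Q=Q^{p-1}$ for odd $p$, and $Q=Q^2$ for $p=2$. It acts naturally on the homotopy groups of possibly nonunital $E_\infty$-algebras over $\bb F_p$. It commutes with the isomorphism $\pi_n\Omega B\cong\pi_{n+1}B$ up to sign, and $Qx=x^p$ if $x$ has degree $2p-2$; see~\cite[Chapter~III, Theorem~1.1]{BMMS}.

By Milnor's computation of the dual Steenrod algebra, $H_{2p-2}(H\bb Z)$ is spanned by a single class $\xi$, and
\begin{equation}\label{milnor}
Q\xi=\xi^p\neq0.
\end{equation}
Indeed, $\xi$ is a polynomial generator of $H_*(H\bb Z)$, namely $\bar\xi_1$ for odd $p$ and $\bar\xi_1^2$ for $p=2$.

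\begin{lem}\label{strict}
If $B$ is a simplicial commutative $\bb F_p$-algebra, then $Q$ vanishes on $\pi_{2p-4}B$ and on $\pi_{2p-2}B$.
\end{lem}

\begin{proof}
Let $n=2p-4$, and represent $x\in\pi_nB$ by a map $V\to B$, where $V$ is the reduced simplicial vector space on $\Delta^n/\partial\Delta^n$. The class $Qx$ is in the image of $(V^{\otimes p})_{h\Sigma_p}\to B$. This map factors through the strict quotient $V^{\otimes p}/\Sigma_p$, which is the reduced simplicial vector space on a simplicial set of dimension $pn$. The degree of $Qx$ is $2p^2-2p-2>pn$, so $Qx=0$.

If $x$ has degree $2p-2$, then $Qx=x^p=p!\,\gamma_p(x)=0$, because classes of positive even degree have divided powers~\cite{Car}.
\end{proof}

For a field $K$ let $R(K)$ be the endomorphism $E_\infty$-ring of the unit of $\SH(K)$. It is connective by Morel's theorem~\cite{Mor}.

\begin{prop}\label{operation}
Let $k$ be a field. Put $K=k(\zeta_p)(t)$ and $n=2p-4$ if $p\neq\charr k$. Put $K=k$ and $n=2p-2$ if $p=\charr k$. Then there is $x\in H_n(R(K))$ with $Qx\neq0$.
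\end{prop}

\begin{proof}
Suppose $p=\charr k$. Base change to $\bar k$ and truncation give an $E_\infty$-map $R(k)\to HGW(\bar k)=H\bb Z$. By a theorem of Bachmann~\cite[Corollary of the main theorem, Section~1]{Ba22}, the spectrum $R(k)_{(p)}$ is an $H\bb Z$-module. So the unit extends to a map of spectra $H\bb Z\to R(k)_{(p)}$, whose composite with $R(k)_{(p)}\to H\bb Z_{(p)}$ is the localization map. Hence $\xi$ lifts to some $x\in H_{2p-2}(R(k))$, and $Qx\neq0$ by~\eqref{milnor}.

Now suppose $p\neq\charr k$. Let $\widehat{\bb S}$ be the $p$-complete sphere spectrum. Let $K'=K(t^{1/p})$, a Galois extension of $K$ with cyclic group $G$ of order $p$.

\emph{Step 1: a realization map.} By rigidity~\cite[Theorem~6.6]{Ba21}, the $p$-complete \'etale motivic spectra over $\bar k(t)$ are the $p$-complete hypersheaves of spectra on its small \'etale site. Choose an element of the absolute Galois group of $\bar k(t)$ which maps to a generator of $G$. Taking the geometric stalk together with the action of this element, we get a symmetric monoidal functor from $\SH(K)$ to local systems of $p$-complete spectra on $S^1=B\bb Z$. It takes the suspension spectrum of a finite \'etale $K$-scheme to the fibrewise suspension spectrum of the corresponding covering of $S^1$. On endomorphisms of the unit it gives an $E_\infty$-map $R(K)\to\widehat{\bb S}^{S^1}$. As $R(K)$ is connective, this lifts to an $E_\infty$-map
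$$\rho:R(K)\longrightarrow P:=\tau_{\geq0}\bigl(\widehat{\bb S}^{S^1}\bigr).$$

\emph{Step 2: the operation in $P$.} Let $J$ be the fibre of $\widehat{\bb S}\to H\bb Z_p$, a nonunital $E_\infty$-ring. Evaluation at the base point $P\to\widehat{\bb S}$ is split by the constant maps, and its fibre is $\tau_{\geq0}\Omega\widehat{\bb S}=\Omega J$. So $H_*(P)=H_*(\widehat{\bb S})\oplus H_*(\Omega J)$, and the inclusion of the second summand commutes with $Q$.

The boundary map $\Omega^2H\bb Z_p\to\Omega J$ is a map of nonunital $E_\infty$-rings. Since $H_*(\widehat{\bb S})$ is concentrated in degree zero, it induces isomorphisms $H_{i+2}(H\bb Z_p)\cong H_i(\Omega J)$ for $i\geq0$. They commute with $Q$ up to sign. By~\eqref{milnor}, we have $Qy\neq0$ for every nonzero $y\in H_{2p-4}(\Omega J)$. It remains to find $x$ such that $\rho_*x$ is such a class $y$.

\emph{Step 3: the class $x$.} The object $\Sigma^\infty\spec K'_+$ of $\SH(K)$ is dualizable and carries an action of $G$. Its categorical dimension is therefore a map $BG\to\Omega^\infty R(K)$, or equivalently a map $\chi:\Sigma^\infty BG_+\to R(K)$. Let $e$ be a generator of $H_{2p-4}(BG)$, and put $x=\chi_*e$.

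Symmetric monoidal functors preserve dimensions. The dimension of the fibrewise suspension spectrum of a finite covering is the transfer of that covering, followed by the collapse map to $\bb S$. In our case the covering of $BG\times S^1$ is the pullback of $EG\to BG$ along the map $\mu:BG\times S^1\to BG$ induced by the identity of $G$ and a generator $\bb Z\to G$. So $\rho\chi$ is adjoint to
$$\Sigma^\infty(BG\times S^1)_+\xrightarrow{\ \mu\ }\Sigma^\infty BG_+\xrightarrow{\ \tr\ }\widehat{\bb S}.$$
The component of $\rho_*x$ in $H_*(\widehat{\bb S})$ is $\tr_*e$. This is zero, for degree reasons if $p$ is odd, and because $\tr$ has degree $2$ on $H_0$ if $p=2$.

The component of $\rho\chi$ in $\Omega J$ is adjoint to the composite
$$\Sigma^\infty(BG_+\w S^1)\longrightarrow\Sigma^\infty BG\longrightarrow J.$$
Here the source is the fibre of the projection $\Sigma^\infty(BG\times S^1)_+\to\Sigma^\infty BG_+$, the first map is induced by $\mu$, and the second is the unique lift of the reduced transfer. The first map sends $e\otimes[S^1]$ to the Pontryagin product of $e$ with a generator $e_1$ of $H_1(BG)$. This product generates $H_{2p-3}(BG)$. For $p=2$ this is clear, and for odd $p$ it holds because $H_*(BG)$ is the tensor product of an exterior algebra on $e_1$ and a divided power algebra on a class of degree $2$.

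The first nonzero homotopy group of $J$ is $\pi_{2p-3}J=\bb Z/p$, so it maps isomorphically to $H_{2p-3}(J)$. By the Kahn--Priddy theorem~\cite{KP}, the map $\Sigma^\infty BG\to J$ is surjective on homotopy groups. It is therefore nonzero on $H_{2p-3}$. We conclude that $\rho_*x$ is a nonzero element of $H_{2p-4}(\Omega J)$, and $Qx\neq0$ by Step~2.
\end{proof}

Let $\cc A$ be a $\Lambda$-linear category of correspondences over $k$. Call it \emph{symmetric monoidal} if it has a $\Lambda$-bilinear symmetric monoidal structure for which $\Sm_k\to\cc A$ is symmetric monoidal and induces the action. For example, $\tL(k)$ is symmetric monoidal by~\cite[Theorem~4.7]{G26}. Day convolution and inversion of $\bb G$ (see~\cite{Rob}) then make the left adjoint
$$\gamma^*:\DA(k,\Lambda)\longrightarrow\DM(\cc A)$$
of the forgetful functor symmetric monoidal.

For any $\Lambda$-linear $\cc A$, let $R_{\cc A}(U)$ be the mapping spectrum in $\DM(\cc A)$ from the motive of $U$ to the motive of $\pt$. We evaluate presheaves at the function field $K$ of a smooth variety by taking the colimit over its nonempty open subsets. There are natural maps
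\begin{equation}\label{ab}
H\Lambda\w R(K)\xrightarrow{\ a\ }R_{\cc A}(K)\xleftarrow{\ b\ }C_*\cc A(K,\pt).
\end{equation}
The map $a$ is induced by $\gamma^*$, so it is an equivalence if $\gamma^*$ is fully faithful. The map $b$ is an equivalence if morphisms in $\DM(\cc A)$ are computed by the Nisnevich hypercohomology of Suslin complexes, as in Theorem~\ref{reconstr}(2).

If $\cc A$ is symmetric monoidal, then $\cc A(-,\pt)$ is a presheaf of commutative $\Lambda$-algebras, and it maps as an $E_\infty$-algebra to the $\bb A^1$-invariant presheaf $R_{\cc A}$. So $C_*\cc A(K,\pt)$ is a simplicial commutative $\Lambda$-algebra, and both $a$ and $b$ are maps of $E_\infty$-algebras over $\Lambda$.

\begin{thm}\label{nogo}
Let $k$ be any field, and let $p$ be a prime which is not invertible in $\Lambda$. Let $K$ be as in Proposition~\ref{operation}, and let $\cc A$ be a symmetric monoidal $\Lambda$-linear category of correspondences over $k$.

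$(1)$ The maps $a$ and $b$ of~\eqref{ab} are not both equivalences.

$(2)$ Suppose that $\Sm_k\to\cc A$ factors through a $\Lambda$-linear functor $\oL(k)\to\cc A$ compatible with the action of $\Sm_k$. Then $a$ is not an equivalence, and so $\gamma^*$ is not fully faithful.
\end{thm}

\begin{proof}
We first show that $a$ is not an equivalence if it factors as $b\circ f$ for some map of $H\Lambda$-modules $f$. Take the derived base change of~\eqref{ab} along $\Lambda\to\Lambda/p$. The ring $\Lambda/p$ is a nonzero $\bb F_p$-algebra. The homotopy groups of the left-hand term become $\Lambda/p\otimes_{\bb F_p}H_*(R(K))$, and the right-hand term becomes a simplicial commutative $\bb F_p$-algebra. Let $x$ be the class of Proposition~\ref{operation}, and put $x'=1\otimes x$. Then $Qx'=1\otimes Qx\neq0$, while
$$a(Qx')=Q(ax')=Q(bfx')=b(Qfx')=0$$
by Lemma~\ref{strict}. So $a$ is not an equivalence. Statement (1) follows by taking $f=b^{-1}a$.

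For (2), consider the maps $\bar a$ and $\bar b$ of~\eqref{ab} for the category $\oL(k)$. The map $\bar a$ is an equivalence by Theorem~\ref{reconstr}(1). Next, Theorem~\ref{input}(2) holds integrally for $Y=\pt$ over every field $k$. Indeed, $M^{\bb G}_{fr}(\pt)$ is pulled back from the prime field, which is perfect. This base change is essentially smooth, so it commutes with Nisnevich localization and $\Omega_{\bb G}$ and preserves $\bb A^1$-invariance; see~\cite[Appendix~A]{Ho15}. Since $K$ is a point of the Nisnevich topology, $\bar b$ is an equivalence too.

The functor $\oL(k)\to\cc A$ induces a map between the two diagrams~\eqref{ab}, which is the identity on the left-hand term. Hence $a=b\circ f$, where $f$ is $\bar b^{-1}\bar a$ followed by $C_*\oL(K,\pt)\to C_*\cc A(K,\pt)$.
\end{proof}

\begin{cor}\label{sharp}
For any field $k$ and any commutative ring $\Lambda$ the following are equivalent.

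$(1)$ The ring $\Lambda$ is a $\bb Q$-algebra.

$(2)$ The map $C_*\Lambda F(-,Y)\to C_*\tL(-,Y)$ is a sectionwise quasi-isomorphism for every $Y\in\Sm_k$.

$(3)$ The functor $\gamma^*:\DA(k,\Lambda)\to\DM(\tL(k))$ is an equivalence.

$(4)$ This functor is fully faithful.
\end{cor}

\begin{proof}
The implication $(1)\Rightarrow(2)$ is~\cite[Theorem~4.16]{G26}. Assume (2). By Theorem~\ref{comparison}, Proposition~\ref{generators} and Lemma~\ref{criterion}, restriction is an equivalence $\bP(\tL)\simeq\bP(\oL)$. Hence $\DM(\tL)\simeq\DM(\oL)$, and (3) follows from Theorem~\ref{reconstr}. Clearly (3) implies (4). Finally, if (1) fails, then some prime is not invertible in $\Lambda$, and (4) fails by Theorem~\ref{nogo}(2).
\end{proof}

\begin{rem}
Both maps are needed in Theorem~\ref{nogo}(1). The additive linearization of $\Sm_k$ is symmetric monoidal and has $\DA(k,\Lambda)$ as its category of motives, so for it the map $a$ is an equivalence and $b$ is not.

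For permutation-free correspondences, the proof produces a nonzero class in the kernel of $a$ modulo $p$. Its degree is $2p^2-2p-2$ if $p\neq\charr k$, and $2p^2-2p$ if $p=\charr k$. We do not determine the smallest degree in which permutation-free reconstruction fails at a given prime.
\end{rem}

\end{document}
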